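\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cross-sections of Banach bundles]{Over which spaces do all Banach bundles have enough continuous cross-sections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Douady, dal Soglio-H\'erault and Hofmann, every point of a Banach bundle over a locally paracompact, completely regular space lies on a continuous cross-section. We show that complete regularity alone does not suffice, and we characterise the base spaces over which the conclusion always holds. Among first countable spaces they are exactly the locally paracompact ones. There are bundles with non-zero fibres and no non-zero continuous local cross-section over a normal, sequentially compact space, over a locally convex space, and, with one-dimensional fibres, over a separable, first countable space. In contrast, $C^*$-algebraic bundles over arbitrary topological groups always have enough continuous cross-sections.
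\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

A theorem of Douady and dal Soglio-H\'erault (see the appendix to \cite{Fell77}, or \cite[Appendix~C]{FD}) states that a Banach bundle over a paracompact or locally compact space has \emph{enough continuous cross-sections}: each point of the total space lies on one. This is what allows one to pass between Fell's bundles and continuous fields of Banach spaces. The question whether cross-sections are guaranteed by the axioms of a bundle goes back to Fell's work \cite{Fell69,Fell77}; see also \cite[II.13.19]{FD}.

One restriction on the base is obvious. If $U$ is an open subset of a Hausdorff space $X$, then $(U\times\C)\cup(X\times\{0\})$ is a Banach bundle over $X$, whose continuous cross-sections are the continuous functions vanishing outside $U$. So the base has to be completely regular, and the real question is whether anything more is needed.

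\begin{definition}
A Hausdorff space $X$ has the \emph{ECS property} if every Banach bundle over $X$ has enough continuous cross-sections.
\end{definition}

Hofmann \cite{Hofmann} extended the theorem of Douady and dal Soglio-H\'erault to upper semicontinuous norms and locally paracompact bases; see also \cite{DG}. Lazar \cite{Lazar} strengthened it to a selection theorem over paracompact bases. We are not aware of any earlier example of a Tychonoff space without the ECS property. Michael's theorem \cite{Michael} that continuous selections characterise paracompactness does not provide one, because the ECS property is local. For instance, the space $[0,\omega_1)$ of countable ordinals is not paracompact, but it is locally compact and hence has the ECS property.

We show that the answer to the question is negative, and we determine exactly when it is positive. The positive results are proved in \emph{Section~2} and the constructions are carried out in \emph{Section~3}.

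The characterisation uses \emph{sieves}, that is, trees of successively finer open covers. A sieve is \emph{numerable} if it carries a compatible system of partitions of unity; see Definition~\ref{def:sieve}.

\begin{theorem}\label{thm:char}
A Hausdorff space $X$ has the ECS property if and only if it is a Tychonoff space and satisfies the following condition.
\begin{itemize}
\item[\textup{(S)}] For every zero set $Z\subseteq X$, every $p\in Z$ and every sieve on $X\setminus Z$, there is a neighbourhood $N$ of $p$ such that the sieve is numerable on $N\setminus Z$.
\end{itemize}
\end{theorem}

Condition (S) is strictly weaker than local paracompactness (Example~\ref{ex:ecs}). However, the two agree on a large class of spaces, on which the classical theorem therefore has a converse.

\begin{theorem}\label{thm:pct}
Let $X$ be a Tychonoff space of pointwise countable type, for example a first countable or \v{C}ech-complete one. Then $X$ has the ECS property if and only if it is locally paracompact.
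\end{theorem}

Fell introduced his bundles in order to study algebraic bundles over topological groups. For these, the multiplication makes any hypothesis on the base unnecessary.

\begin{theorem}\label{thm:group}
Let $B$ be a Banach algebraic bundle over an arbitrary topological group with identity $e$. Suppose that each $b\in B$ lies in the norm closure of $bB_e$. Then $B$ has enough continuous cross-sections. In particular, this holds for every $C^*$-algebraic bundle.
\end{theorem}

In general, cross-sections can be absent altogether.

\begin{theorem}\label{thm:power}
Let $Y$ be a Tychonoff space which is not paracompact. There is a subbundle of a trivial Banach bundle over $Y^{\N}$ such that all its fibres are non-zero, but every continuous cross-section over an open subset of $Y^{\N}$ is zero.
\end{theorem}

This applies to the locally convex space $\mathbb{R}^{\omega_1}$, and to $[0,\omega_1)^{\N}$, which is normal, first countable and sequentially compact. A different construction shows that large fibres are not needed.

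\begin{theorem}\label{thm:line}
There are a separable, first countable, zero-dimensional Hausdorff space $X$ and a Banach bundle over $X$ such that all its fibres are one-dimensional, but every continuous cross-section over an open subset of $X$ is zero.
\end{theorem}

Thus a line bundle in Fell's sense over a Tychonoff space may be nowhere locally trivial.

Two older ideas are used throughout. Successive approximation by fibrewise small open sets comes from the proof of Douady and dal Soglio-H\'erault. The use of $\ell_1$-valued maps to produce partitions of unity comes from \cite{Michael}.

\subsection{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Banach spaces are complex and topological groups are Hausdorff.

\subsubsection{Topological spaces and partitions of unity}
A \emph{Tychonoff space} is a completely regular Hausdorff space. Neighbourhoods need not be open. A \emph{zero set} in $X$ is a set $f^{-1}(0)$ with $f\colon X\to[0,1]$ continuous. A space is \emph{locally paracompact} if each point has a paracompact neighbourhood. It is of \emph{pointwise countable type} if each point lies in a compact set which has a countable base of neighbourhoods.

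A \emph{partition of unity} is a family of continuous functions with values in $[0,1]$ and pointwise sum $1$; we do not assume local finiteness. An open cover $\mathcal V$ of $X$ is \emph{numerable on} $S\subseteq X$ if there is a partition of unity on $S$ each of whose members vanishes outside some element of $\mathcal V$. We need two standard facts, see \cite[Theorems~5.1.3, 5.1.9 and~5.1.28]{Engelking}.
\begin{itemize}
\item[(T1)] A Hausdorff space $X$ is paracompact if and only if every open cover is numerable on $X$. In this case, for every open cover $(V_i)$ there is a locally finite partition of unity $(\phi_i)$ with $\phi_i=0$ outside $V_i$.
\item[(T2)] Metrisable spaces and $F_\sigma$ subspaces of paracompact spaces are paracompact.
\end{itemize}

\subsubsection{Sieves}
By a \emph{tree} we mean a disjoint union $T=\bigcup_{n\in\N_0}T_n$, where $T_0=\{o\}$ and each element of $T_{n+1}$ has been assigned one parent in $T_n$. The set of children of $t$ is $\ch(t)$. We write $t\succeq r$ if $t$ equals $r$ or descends from it. Sieves are a familiar tool in general topology, see \cite{CCN}.

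\begin{definition}\label{def:sieve}
A \emph{sieve} on a space $V$ is a family $(U_t)_{t\in T}$ of open subsets of $V$, indexed by a tree, such that
\[
U_o=V,\qquad U_t=\bigcup_{t'\in\ch(t)}U_{t'}\quad(t\in T).
\]
It is \emph{numerable on} $S\subseteq V$ if there are continuous functions $\phi_t\colon S\to[0,1]$ such that
\begin{equation}\label{eq:num}
\phi_o=1,\qquad \phi_t=\sum_{t'\in\ch(t)}\phi_{t'},\qquad \phi_t=0\ \text{ on } S\setminus U_t\quad(t\in T).
\end{equation}
\end{definition}

In this case $(\phi_t)_{t\in T_n}$ is a partition of unity on $S$ for each $n$. For $r\in T$, the family $(U_t)_{t\succeq r}$ is a sieve on $U_r$, which we call the \emph{subsieve at} $r$. A \emph{branch at} $x\in V$ is a sequence $\beta=(\beta_n)_{n\in\N_0}$ with $\beta_0=o$, $\beta_{n+1}\in\ch(\beta_n)$ and $x\in U_{\beta_n}$ for all $n$. Every $t$ with $x\in U_t$ lies on a branch at $x$.

A sequence $(\mathcal V_n)_{n\in\N}$ of open covers of $V$ \emph{generates} the sieve given by $T_n=\mathcal V_1\times\dots\times\mathcal V_n$ and $U_{(V_1,\dots,V_n)}=V_1\cap\dots\cap V_n$. The parent of a sequence is obtained by deleting its last term.

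\subsubsection{Banach bundles}
Following \cite[II.13.4]{FD}, a \emph{Banach bundle} over a Hausdorff space $X$ is a Hausdorff space $B$ with a continuous open surjection $\pi\colon B\to X$, and a Banach space structure on each fibre $B_x=\pi^{-1}(x)$, such that:
\begin{itemize}
\item[(B1)] the norm is continuous on $B$;
\item[(B2)] addition is continuous on $\{(b,c)\in B\times B:\pi(b)=\pi(c)\}$;
\item[(B3)] multiplication by each fixed scalar is continuous on $B$;
\item[(B4)] if $(b_j)$ is a net with $\|b_j\|\to0$ and $\pi(b_j)\to x$, then $b_j\to0_x$.
\end{itemize}
By (B2) and (B4),
\begin{equation}\label{eq:perturb}
b_j\to b,\quad \pi(c_j)=\pi(b_j),\quad \|c_j-b_j\|\to0\qquad\Longrightarrow\qquad c_j\to b.
\end{equation}
In particular, scalar multiplication is jointly continuous.

A \emph{cross-section} over $S\subseteq X$ is a map $s\colon S\to B$, not necessarily continuous, with $s(x)\in B_x$ for all $x \in S$. If $S$ is not mentioned, then $S=X$. An open set $W\subseteq B$ is \emph{$\eps$-thin} if $\|c-c'\|\le\eps$ whenever $c,c'\in W$ lie in the same fibre. The function $(c,c')\mapsto\|c-c'\|$ is continuous and vanishes at $(b,b)$, so every $b\in B$ has an $\eps$-thin neighbourhood for every $\eps>0$.

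\subsubsection{Bundles over groups}
A \emph{Banach algebraic bundle} over a topological group $G$ is a Banach bundle $B$ over $G$ with a continuous associative multiplication $B\times B\to B$ which maps $B_g\times B_h$ bilinearly into $B_{gh}$ and satisfies $\|bc\|\le\|b\|\|c\|$. For \emph{$C^*$-algebraic bundles}, also called Fell bundles, see \cite[VIII.16]{FD}. In such a bundle $B_e$ is a $C^*$-algebra and $\|b^*b\|=\|b\|^2$. Hence, if $(u_j)$ is a positive contractive approximate unit of $B_e$, then
\[
\|b-bu_j\|^2=\|(1-u_j)b^*b(1-u_j)\|\to0\qquad(b\in B).
\]
So $C^*$-algebraic bundles satisfy the hypothesis of Theorem~\ref{thm:group}.

\section{When continuous cross-sections exist automatically}

Continuity at a single point can be achieved over any base, and this gives a convenient test for continuity.

\begin{lemma}\label{lem:point}
Let $B$ be a Banach bundle over $X$ and let $x\in X$.
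\begin{enumerate}
\item For each $b\in B_x$ there is a bounded cross-section $\sigma$ which is continuous at $x$ and satisfies $\sigma(x)=b$.
\item Let $s$ be a cross-section over a set $S\ni x$. Suppose that for each $\eps>0$ there is a cross-section $\sigma$, continuous at $x$, such that $\|s-\sigma\|\le\eps$ on a neighbourhood of $x$ in $S$. Then $s$ is continuous at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose open neighbourhoods $W_1\supseteq W_2\supseteq\cdots$ of $b$ such that $W_n$ is $2^{-n}$-thin and the norm is bounded on $W_1$. Put $\sigma(z)=0_z$ for $z\notin\pi(W_1)$. For $z\in\pi(W_n)\setminus\pi(W_{n+1})$ choose $\sigma(z)\in W_n\cap B_z$. For $z\in\bigcap_n\pi(W_n)$, let $\sigma(z)$ be the unique common point of the norm closures of the sets $W_n\cap B_z$. Then $\sigma$ is bounded, $\sigma(x)=b$, and
\[
\|\sigma(\pi(c))-c\|\le2^{-n}\qquad(c\in W_n).
\]
Let $z_j\to x$. Since $\pi$ is open, after passing to a subnet there are $c_j\in B_{z_j}$ with $c_j\to b$. Then $\|\sigma(z_j)-c_j\|\to0$, so $\sigma(z_j)\to b$ by \eqref{eq:perturb}. Every net converging to $x$ has such a subnet, so $\sigma$ is continuous at $x$.

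(2) Take $\sigma_0$ as in (1) with $\sigma_0(x)=s(x)$. For $\eps$ and $\sigma$ as in the hypothesis,
\[
\limsup_{z\to x}\|s(z)-\sigma_0(z)\|\le\eps+\|\sigma(x)-\sigma_0(x)\|\le2\eps.
\]
As $\eps$ is arbitrary, \eqref{eq:perturb} gives $s(z)\to s(x)$ as $z\to x$ in $S$.
\end{proof}

In particular, a uniform limit of continuous cross-sections is continuous. We can now prove one half of Theorem~\ref{thm:char}.

\begin{proposition}\label{prop:suff}
A Tychonoff space satisfying \textup{(S)} has the ECS property.
\end{proposition}

\begin{proof}
Let $B$ be a Banach bundle over such a space $X$ and let $b\in B_p$. We may assume that $\|b\|<1/2$. Put $\Omega_0=\{c\in B:\|c\|<1/2\}$. This set is $1$-thin and $\pi(\Omega_0)=X$. Choose open neighbourhoods $\Omega_0\supseteq\Omega_1\supseteq\cdots$ of $b$ such that $\Omega_k$ is $2^{-k}$-thin.

For $k\in\N$ choose a continuous $f_k\colon X\to[0,1]$ with $f_k(p)=0$ and $f_k=1$ outside $\pi(\Omega_k)$. Put $f=\sum_k2^{-k}f_k$ and $Z=f^{-1}(0)$. Then $p\in Z$, and
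\begin{equation}\label{eq:f}
f(x)<2^{-k}\quad\Longrightarrow\quad x\in\pi(\Omega_k).
\end{equation}

We build a tree $T$ and open sets $W_t\subseteq B$ for $t\ne o$. Let $T_1=\N_0$ and
\[
W_j=\{c\in\Omega_j: f(\pi(c))>2^{-j-2}\}\qquad(j\in T_1).
\]
For $n\ge1$, the children of $t\in T_n$ are the pairs $t'=(t,W)$, where $W$ is a $2^{-n}$-thin open subset of $W_t$, and we put $W_{t'}=W$. Thus, for $t\in T_n$, the set $W_t$ is a $2^{1-n}$-thin subset of $\Omega_0$ and is the union of the sets $W_{t'}$ with $t'\in\ch(t)$.

Put $U_o=X\setminus Z$ and $U_t=\pi(W_t)$ for $t\neq o$. If $x\notin Z$ and $j\in\N_0$ is least with $f(x)>2^{-j-2}$, then $x\in U_j$; for $j\ge1$ this follows from \eqref{eq:f}. Hence $(U_t)_{t\in T}$ is a sieve on $X\setminus Z$. By (S) there are an open neighbourhood $N$ of $p$ and continuous functions $\phi_t$ on $N\setminus Z$ satisfying \eqref{eq:num}.

For $t\ne o$ and $x\in U_t$ choose any $\tau_t(x)\in W_t\cap B_x$. Define
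\[
s_n(x)=\sum_{t\in T_n}\phi_t(x)\tau_t(x)\qquad(x\in N\setminus Z,\ n\in\N),
\]
omitting the terms with $\phi_t(x)=0$. The series converges absolutely in $B_x$. By \eqref{eq:num},
\[
s_{n+1}(x)-s_n(x)=\sum_{t\in T_n}\sum_{t'\in\ch(t)}\phi_{t'}(x)\bigl(\tau_{t'}(x)-\tau_t(x)\bigr),
\]
which has norm at most $2^{1-n}$. So $(s_n)$ converges to a cross-section $s$ over $N\setminus Z$, and $\|s-s_n\|\le2^{2-n}$. For $x\in N\cap Z$, the sets $\Omega_k\cap B_x$ are non-empty by \eqref{eq:f}, and we let $s(x)$ be the unique common point of their norm closures. In particular, $s(p)=b$.

We first show that $s$ is continuous at each $x\in N\setminus Z$. Fix $n\in\N$ and a finite set $F\subseteq\{t\in T_n:\phi_t(x)>0\}$ with $\sum_{t\in F}\phi_t(x)>1-2^{-n}$. For $t\in F$ let $\sigma_t$ be a cross-section, continuous at $x$, with $\sigma_t(x)=\tau_t(x)$. Then $\sigma=\sum_{t\in F}\phi_t(x)\sigma_t$ is continuous at $x$. For all $z$ in a neighbourhood of $x$ we have $z\in N\setminus Z$, $\sigma_t(z)\in W_t$ for $t\in F$, and $\sum_{t\in F}|\phi_t(z)-\phi_t(x)|<2^{-n}$. For such $z$,
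\begin{align*}
\|s_n(z)-\sigma(z)\|
&\le\sum_{t\in F}\phi_t(z)\|\tau_t(z)-\sigma_t(z)\|
+\frac12\sum_{t\in F}|\phi_t(z)-\phi_t(x)|\\
&\qquad+\frac12\sum_{t\in T_n\setminus F}\phi_t(z)\\
&\le2^{1-n}+2^{-n-1}+2^{-n}.
\end{align*}
Thus $\|s-\sigma\|\le2^{3-n}$ near $x$, and Lemma~\ref{lem:point}(2) applies.

To treat the points of $N\cap Z$, we observe that for $z\in N$ and $k\in\N$,
\begin{equation}\label{eq:hull}
f(z)\le2^{-k-1}\quad\Longrightarrow\quad s(z)\in\overline{\operatorname{conv}}\,(\Omega_k\cap B_z).
\end{equation}
This is clear if $z\in Z$. Otherwise, every $t\ne o$ with $z\in U_t$ satisfies $t\succeq j$ for some $j\in T_1$ with $z\in U_j$. Then $2^{-j-2}<f(z)\le2^{-k-1}$, so $j\ge k$ and $W_t\subseteq\Omega_k$. This proves \eqref{eq:hull}.

Now let $x\in N\cap Z$ and $k\in\N$. Choose a cross-section $\sigma$, continuous at $x$, with $\sigma(x)\in\Omega_k$. For $z$ near $x$ we have $\sigma(z)\in\Omega_k$ and $f(z)\le2^{-k-1}$, whence $\|s(z)-\sigma(z)\|\le2^{-k}$ by \eqref{eq:hull}. So $s$ is continuous at $x$ too.

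Finally, multiply $s$ by a continuous function which equals $1$ at $p$ and has closed support contained in $N$, and extend it by zero. The result is a continuous cross-section through $b$.
\end{proof}

\begin{remark}
The two proofs above use only upper semicontinuity of the norm, and they do not use the Hausdorff property of $B$. Hence the class of spaces described in Theorem~\ref{thm:char} stays the same if Hofmann's upper semicontinuous bundles are allowed.
\end{remark}

\begin{lemma}\label{lem:para}
A sieve on $V$ is numerable on every paracompact subspace $S$ of $V$.
\end{lemma}

\begin{proof}
Put $\phi_o=1$, and suppose that $\phi_t$ has been defined. The set $S_t=\{x\in S:\phi_t(x)>0\}$ is contained in $U_t$ and is paracompact by (T2). By (T1) there is a partition of unity $(\psi_{t'})_{t'\in\ch(t)}$ on $S_t$ with $\psi_{t'}=0$ outside $U_{t'}$. Put $\phi_{t'}=\phi_t\psi_{t'}$ on $S_t$ and $\phi_{t'}=0$ on $S\setminus S_t$. These functions are continuous, because $S_t$ is open in $S$ and $0\le\phi_{t'}\le\phi_t$.
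\end{proof}

\begin{example}\label{ex:ecs}
The following Tychonoff spaces satisfy (S), and so have the ECS property.
\begin{enumerate}
\item Locally paracompact spaces. If $N$ is a paracompact neighbourhood of $p$, then $N\setminus Z$ is an $F_\sigma$ subset of $N$, and Lemma~\ref{lem:para} applies. This recovers the classical theorem.
\item Spaces in which every $G_\delta$ set is open, since one can take $N=Z$. Such spaces need not be locally paracompact. Consider the subspace
\[
X=\bigl\{\alpha\le\omega_3:\cf(\alpha)\notin\{\omega,\omega_2\}\bigr\}
\]
of $[0,\omega_3]$. Every neighbourhood of $\omega_3$ contains a closed set of the form $X\cap(\gamma,\gamma+\omega_2)$. This set is homeomorphic to a stationary subset of $\omega_2$, so it is not paracompact \cite{EL}.
\end{enumerate}
\end{example}

We turn to bundles over groups. The next standard lemma reduces the problem to approximation.

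\begin{lemma}\label{lem:closed}
Let $B$ be a Banach bundle over $X$ and let $x\in X$. The values at $x$ of the continuous cross-sections form a closed subspace of $B_x$.
\end{lemma}

\begin{proof}
Let $s$ be a continuous cross-section with $r=\|s(x)\|>0$. Then $z\mapsto rs(z)/\max\{r,\|s(z)\|\}$ is a continuous cross-section with the same value at $x$ and supremum norm $r$. So an absolutely convergent series of values at $x$ is the value of a uniformly convergent series of continuous cross-sections. The subspace is therefore complete.
\end{proof}

The point of the following proof is that the multiplication transports approximate cross-sections from $e$ to all other points. As a result, a single pseudometric supplies all the partitions of unity we need.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $G$ be the group. Fix $b\in B_g$ with $\|b\|\le1$ and fix $0<\eps\le1/4$. By Lemma~\ref{lem:closed}, it suffices to find a continuous cross-section $s$ with $\|s(g)-b\|\le5\eps$.

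Put $\eps_n=2^{-n}\eps$. By the hypothesis we can choose $u_1,u_2,\ldots\in B_e$ successively so that
\[
\|bu_1-b\|<\eps,\qquad\|u_nu_{n+1}-u_n\|<\eps_n\quad(n\in\N).
\]
Let $w_n$ be a bounded cross-section, continuous at $e$, with $w_n(e)=u_n$. The bundle operations are continuous, so there are neighbourhoods $V_n$ of $e$ such that $\|bw_1(h)\|\le2$ for $h\in V_1$, and
\begin{equation}\label{eq:mult}
\|w_n(h)w_{n+1}(h')-w_n(hh')\|<\eps_n\qquad(h,h'\in V_n).
\end{equation}
By the Birkhoff--Kakutani construction \cite[Theorem~8.2]{HR}, there is a continuous left-invariant pseudometric $d$ on $G$ such that each $V_n$ is a $d$-neighbourhood of $e$.

We say that a cross-section is \emph{of order $n$} if it has the form
\[
x\mapsto\sum_{y\in G}\phi_y(x)\,c_y\,w_n(y^{-1}x),
\]
where $c_y\in B_y$ and $\|c_y\|\le3$, and where $(\phi_y)_{y\in G}$ is a $d$-locally finite family of non-negative $d$-continuous functions with $\sum_y\phi_y\le1$ and $\phi_y=0$ outside $yV_n$.

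We claim that if $s_n$ is of order $n$ and $z\in G$, then
\[
O_{n,z}=\bigl\{x\in G:\|s_n(x)-s_n(z)w_{n+1}(z^{-1}x)\|\le4\eps_n\bigr\}
\]
is a $d$-neighbourhood of $z$. Indeed, the difference inside the norm equals
\begin{multline*}
\sum_y\bigl(\phi_y(x)-\phi_y(z)\bigr)c_yw_n(y^{-1}x)\\
+\sum_y\phi_y(z)c_y\bigl(w_n(y^{-1}x)-w_n(y^{-1}z)w_{n+1}(z^{-1}x)\bigr).
\end{multline*}
The norm of the first sum tends to $0$ as $d(x,z)\to0$, by local finiteness and the boundedness of $w_n$. In the second sum, only those $y$ with $y^{-1}z\in V_n$ contribute. By \eqref{eq:mult}, its norm is at most $3\eps_n$ whenever $x\in zV_n$. This proves the claim.

We now construct cross-sections $s_n$ of order $n$ such that
\begin{equation}\label{eq:cauchy}
s_1(g)=bu_1,\qquad\|s_1\|\le2,\qquad\|s_{n+1}-s_n\|\le4\eps_n
\end{equation}
everywhere on $G$. Let $s_1(x)=\phi(x)bw_1(g^{-1}x)$, where $\phi\colon G\to[0,1]$ is $d$-continuous, equals $1$ at $g$ and vanishes outside $gV_1$.

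Suppose that $s_1,\dots,s_n$ have been defined. Then $\|s_n\|\le2+4\eps\le3$. Apply (T1) and (T2) to the metric quotient of $(G,d)$. By the claim, we obtain a $d$-locally finite partition of unity $(\psi_z)_{z\in G}$, consisting of $d$-continuous functions, with $\psi_z=0$ outside $O_{n,z}\cap zV_{n+1}$. Put
\[
s_{n+1}(x)=\sum_{z\in G}\psi_z(x)\,s_n(z)\,w_{n+1}(z^{-1}x).
\]
This cross-section is of order $n+1$, and $\|s_{n+1}-s_n\|\le4\eps_n$ by the definition of $O_{n,z}$.

Let $s=\lim_ns_n$. By \eqref{eq:cauchy} we have $\|s-s_n\|\le8\eps_n$, and hence $\|s(g)-b\|\le5\eps$. Fix $z\in G$ and $n\in\N$. The cross-section $\sigma(x)=s_n(z)w_{n+1}(z^{-1}x)$ is continuous at $z$, and $\|s-\sigma\|\le12\eps_n$ on $O_{n,z}$. Since $d$ is continuous, $O_{n,z}$ is a neighbourhood of $z$ in $G$. By Lemma~\ref{lem:point}(2), $s$ is continuous at $z$.
\end{proof}

\section{Constructing Banach bundles without continuous cross-sections}

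\subsection{The bundle of a sieve}

Let $E$ be a Banach space, and for each point $x$ of a Hausdorff space $X$ let $E_x$ be a closed subspace of $E$. Give $B=\{(x,v):x\in X,\ v\in E_x\}$ the topology inherited from $X\times E$. If the projection $B\to X$ is open, then $B$ is a Banach bundle, and we call it a \emph{subbundle} of $X\times E$. We identify its cross-sections with maps into $E$.

\begin{lemma}\label{lem:sub}
Suppose that each $E_x$ is the closed linear span of vectors $v$ which satisfy $\dist(v,E_z)\to0$ as $z\to x$. Then $B$ is a subbundle of $X\times E$.
\end{lemma}

\begin{proof}
For fixed $x$, the vectors $v$ with this property form a closed subspace of $E$, which therefore contains $E_x$. Hence $\{z\in X:E_z\cap\Omega\ne\emptyset\}$ is open for every open $\Omega\subseteq E$. It follows that the projection is open.
\end{proof}

Let $f\colon X\to[0,1]$ be continuous, let $Z=f^{-1}(0)$, and let $(U_t)_{t\in T}$ be a sieve on $X\setminus Z$. We allow $Z$ to be empty. Let $(e_t)_{t\in T}$ be the unit vector basis of $\ell_1(T)$, and for a branch $\beta$ put
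\[
e_\beta=\sum_{n=0}^\infty2^{-n}e_{\beta_n}.
\]

\begin{definition}\label{def:bundle}
Let $E=\C\oplus_1\ell_1(T)$. For $x\in Z$ put $E_x=\C\oplus\{0\}$. For $x\notin Z$ put
\[
E_x=\overline{\operatorname{span}}\,\bigl\{(1,f(x)e_\beta):\beta\text{ is a branch at }x\bigr\}.
\]
We denote the resulting subset of $X\times E$ by $B(f,T)$.
\end{definition}

Every $E_x$ contains a vector with first coordinate $1$. Moreover, every $(\lambda,y)\in E_x$ satisfies
\begin{equation}\label{eq:rel}
\begin{gathered}
y(o)=f(x)\lambda,\qquad y(t)=0\ \text{ if }x\notin U_t,\\
y(t)=2\sum_{t'\in\ch(t)}y(t')\quad(t\in T).
\end{gathered}
\end{equation}
Indeed, these conditions define a closed subspace of $E$ which contains the spanning vectors.

\begin{lemma}\label{lem:bundle}
The set $B(f,T)$ is a subbundle of $X\times E$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sub}. Since $\|e_\beta\|=2$, we have $\dist((1,0),E_z)\le2f(z)$ for all $z$. This settles the case $x\in Z$.

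Let $x\notin Z$, let $\beta$ be a branch at $x$, and let $n\in\N$. For each $z$ in the neighbourhood $U_{\beta_n}$ of $x$, there is a branch $\gamma$ at $z$ with $\gamma_n=\beta_n$. Then $\|e_\beta-e_\gamma\|\le2^{1-n}$, so
\[
\dist\bigl((1,f(x)e_\beta),E_z\bigr)\le2|f(x)-f(z)|+2^{1-n}.
\]
Let $z\to x$ and then $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $x\mapsto(\lambda_x,y_x)$ be a continuous cross-section of $B(f,T)$ over $S\subseteq X$. Let $r\in T$ and suppose that $y_x(r)\ne0$ for all $x\in S$. Then $S\subseteq U_r$, and the subsieve at $r$ is numerable on $S$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:rel}. For $t\succeq r$ we recursively define continuous functions $\phi_t\colon S\to[0,1]$ such that $\phi_t(x)=0$ whenever $y_x(t)=0$. By \eqref{eq:rel}, $\phi_t$ then vanishes outside $U_t$.

Put $\phi_r=1$, and suppose that $\phi_t$ has been defined. The function
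\[
m_t(x)=\sum_{t'\in\ch(t)}|y_x(t')|
\]
is continuous, because $x\mapsto y_x$ is norm continuous. By \eqref{eq:rel} we have $m_t(x)\ge|y_x(t)|/2$, so $m_t$ is positive wherever $\phi_t$ is. For $t'\in\ch(t)$ put
\[
\phi_{t'}(x)=
\begin{cases}
\phi_t(x)|y_x(t')|/m_t(x)&\text{if }\phi_t(x)>0,\\
0&\text{otherwise.}
\end{cases}
\]
These functions are continuous, since $0\le\phi_{t'}\le\phi_t$, and their sum is $\phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Sufficiency is Proposition~\ref{prop:suff}. Conversely, suppose that $X$ has the ECS property. We saw in the introduction that $X$ is then a Tychonoff space. Let $Z=f^{-1}(0)$, let $p\in Z$, and let $(U_t)_{t\in T}$ be a sieve on $X\setminus Z$. The bundle $B(f,T)$ has a continuous cross-section $x\mapsto(\lambda_x,y_x)$ with value $(1,0)$ at $p$. The set $N=\{x:\lambda_x\ne0\}$ is a neighbourhood of $p$, and $y_x(o)=f(x)\lambda_x\ne0$ for $x\in N\setminus Z$. By Lemma~\ref{lem:extract}, the sieve is numerable on $N\setminus Z$.
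\end{proof}

We do not know whether single open covers can replace sieves in condition (S).

\begin{proof}[Proof of Theorem \ref{thm:pct}]
One implication is Example~\ref{ex:ecs}(1). For the other, suppose that $X$ has the ECS property but that some point $p$ has no paracompact neighbourhood. Let $K\ni p$ be a compact set with a countable base of neighbourhoods $(N_n)_{n\in\N}$. Since $X$ is regular and $K$ is compact, we may take the sets $N_n$ closed. No $N_n$ is paracompact, so by (T1) there is an open cover $\mathcal V_n$ of $X$ which is not numerable on $N_n$.

Let $(U_t)_{t\in T}$ be the sieve on $X$ generated by $(\mathcal V_n)$, and consider $B(1,T)$. For each $q\in K$, this bundle has a continuous cross-section whose first coordinate is non-zero at $q$. By compactness, there are continuous cross-sections $s_1,\dots,s_m$ whose first coordinates $\lambda_1,\dots,\lambda_m$ have no common zero in $K$. The continuous cross-section $\sum_j\overline{\lambda_j}s_j$ has first coordinate $\sum_j|\lambda_j|^2$. This is positive on a neighbourhood of $K$, and hence on some $N_n$.

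By \eqref{eq:rel} and Lemma~\ref{lem:extract} with $r=o$, the sieve is numerable on $N_n$. Its $n$th level refines $\mathcal V_n$, so $\mathcal V_n$ is numerable on $N_n$. This is a contradiction.
\end{proof}

\subsection{Countable powers}

\begin{proof}[Proof of Theorem \ref{thm:power}]
By (T1), there is an open cover $\mathcal V$ of $Y$ which is not numerable on $Y$. Let $X=Y^{\N}$, and let $\mathcal V_n$ be the cover of $X$ by the sets $\{x:x_n\in V\}$, where $V\in\mathcal V$. Let $(U_t)_{t\in T}$ be the sieve generated by $(\mathcal V_n)$. All fibres of $B(1,T)$ are non-zero.

Suppose that $x\mapsto(\lambda_x,y_x)$ is a continuous cross-section over an open set, and that it is non-zero at a point $a$. Since $\lambda_a=y_a(o)$, there are $m\in\N_0$ and $r\in T_m$ with $y_a(r)\ne0$. Choose a basic open neighbourhood $O$ of $a$ on which $y_x(r)\ne0$. By Lemma~\ref{lem:extract}, the subsieve at $r$ is numerable on $O$. Consequently $\mathcal V_n$ is numerable on $O$ for every $n>m$.

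Choose $n>m$ such that $O$ places no restriction on the $n$th coordinate. Let $\iota\colon Y\to O$ send $u$ to the point obtained from $a$ by replacing $a_n$ with $u$. The pull-back of $\mathcal V_n$ under $\iota$ is $\mathcal V$. Composing the partition of unity with $\iota$, we see that $\mathcal V$ is numerable on $Y$, a contradiction.
\end{proof}

\begin{example}\label{ex:power}
Bundles as in Theorem~\ref{thm:power} exist over each of the following spaces.
\begin{enumerate}
\item The space $[0,\omega_1)^{\N}$. Here one can take $\mathcal V=\{[0,\alpha]:\alpha<\omega_1\}$. To see this, suppose that $(\phi_i)$ is a partition of unity on $[0,\omega_1)$ with $\phi_i=0$ outside $[0,\alpha_i]$. Only countably many $\phi_i$ are non-zero at any one point. Hence there is a closed unbounded set of limit ordinals $\delta$ such that $\alpha_i<\delta$ whenever $\phi_i$ is non-zero somewhere below $\delta$. By continuity, every $\phi_i$ vanishes at such a $\delta$, which is impossible.

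The space $[0,\omega_1)^{\N}$ is first countable and sequentially compact. It is normal by \cite{Corson}, because it embeds as a closed subspace of a $\Sigma$-product of two-point spaces.
\item The locally convex space $\mathbb{R}^{\omega_1}$. It is homeomorphic to its countable power, and it is not normal \cite{Stone}.
\item The group of countably supported elements of $(\mathbb{Z}/2\mathbb{Z})^{\omega_1}$. It is homeomorphic to its countable power. It is countably compact but not compact, and hence not paracompact.
\end{enumerate}
\end{example}

\begin{remark}
The bases in (2) and (3) are topological groups. With the zero multiplication, the bundles over them become Banach algebraic bundles. So the hypothesis $b\in\overline{bB_e}$ cannot be omitted from Theorem~\ref{thm:group}.
\end{remark}

\subsection{A line bundle}

The bundles constructed so far have completely regular total spaces. We shall see that the next one does not, so its topology has to be defined directly.

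Fix a family $\mathcal A$ of continuum many infinite subsets of $\N$, any two of which have finite intersection. Let $\Psi$ be the disjoint union of $\N$ and $\mathcal A$, and put
\[
O_n=\{n\}\quad(n\in\N),\qquad O_A=\{A\}\cup A\quad(A\in\mathcal A).
\]
We give $\Psi$ Mr\'owka's topology \cite{Mrowka}: the points of $\N$ are isolated, and the sets $O_A\setminus F$, with $F\subseteq\N$ finite, form a neighbourhood base at $A$. The space $\Psi$ is separable, first countable, zero-dimensional and Hausdorff. Hence so is $X=\Psi^{\N}$.

Choose a bijection $A\mapsto(k_A,h_A)$ from $\mathcal A$ onto $\N\times\C^{\N}$. For each $A\in\mathcal A$ choose $\theta_A\colon A\to\{0,1\}$ such that the sequence
\begin{equation}\label{eq:diag}
\Bigl(h_A(n)\exp\bigl(-i2^{-k_A}\theta_A(n)\bigr)\Bigr)_{n\in A}
\end{equation}
does not converge to a non-zero limit. This is possible: if $(h_A(n))_{n\in A}$ converges to a non-zero limit, let $\theta_A$ take both values infinitely often, and otherwise let $\theta_A=0$.

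For $u,v\in\Psi$, put $\theta(u,v)=\theta_u(v)$ if $u\in\mathcal A$ and $v\in u$, and put $\theta(u,v)=0$ in all other cases. If $v\in O_u$ and $w\in O_v$, then $v=u$ or $w=v$, and therefore
\begin{equation}\label{eq:cocycle}
\theta(u,w)=\theta(u,v)+\theta(v,w).
\end{equation}
For $x,y\in X$ and $m\in\N$ define
\begin{gather*}
\chi_x(y)=\exp\Bigl(i\sum_{k=1}^\infty2^{-k}\theta(x_k,y_k)\Bigr),\\
O_m(x)=\{y\in X:y_k\in O_{x_k}\text{ for all }k\le m\}.
\end{gather*}
Then $\chi_x(x)=1$, and $O_m(x)$ is an open neighbourhood of $x$. Applying \eqref{eq:cocycle} in the first $m$ coordinates gives
\begin{equation}\label{eq:almost}
|\chi_x(y)\chi_y(z)-\chi_x(z)|\le2^{1-m}\qquad\bigl(y\in O_m(x),\ z\in O_m(y)\bigr).
\end{equation}

Let $L$ be the set $X\times\C$, with the obvious projection $\pi$ onto $X$ and the usual operations and norm on each fibre.

\begin{lemma}\label{lem:line}
There is a topology which makes $L$ a Banach bundle over $X$, and in which a net $(y_j,\mu_j)$ converges to $(x,\lambda)$ if and only if
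\begin{equation}\label{eq:conv}
y_j\to x\qquad\text{and}\qquad\mu_j\overline{\chi_x(y_j)}\to\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The \emph{basic sets at} $(x,\lambda)$ are the sets
\[
M(x,\lambda;O,\eps)=\{(y,\mu)\in L:y\in O,\ |\mu-\lambda\chi_x(y)|<\eps\},
\]
where $O$ is an open neighbourhood of $x$ and $\eps>0$. They contain $(x,\lambda)$ and form a filter base. Declare a subset of $L$ open if it contains a basic set at each of its points. This defines a topology.

We show that each basic set $M=M(x,\lambda;O,\eps)$ is a neighbourhood of $(x,\lambda)$. Choose $m$ with $2^{1-m}|\lambda|<\eps/3$, and let $M'=M(x,\lambda;O\cap O_m(x),\eps/3)$. If $(y,\mu)\in M'$ and $(z,\nu)\in M(y,\mu;O\cap O_m(y),\eps/3)$, then by \eqref{eq:almost},
\begin{align*}
|\nu-\lambda\chi_x(z)|&\le|\nu-\mu\chi_y(z)|+|\mu-\lambda\chi_x(y)|\\
&\qquad+|\lambda|\,|\chi_x(y)\chi_y(z)-\chi_x(z)|<\eps.
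\end{align*}
Thus $M$ contains a basic set at every point of $M'$. This holds for all basic sets. Consequently, the set of points at which $M$ contains a basic set is an open subset of $M$ containing $(x,\lambda)$.

It follows that convergence is described by \eqref{eq:conv}. In particular, limits are unique, so $L$ is Hausdorff. Continuity of $\pi$ and the axioms (B1)--(B4) are immediate from \eqref{eq:conv}, since $|\chi_x|=1$. Finally, $\pi$ is open because it maps $M(x,\lambda;O,\eps)$ onto $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Suppose that $y\mapsto(y,g(y))$ is a continuous cross-section of $L$ over an open set, and that $g(a)\ne0$ for some $a$. By (B1), $|g|$ is continuous. So $g$ has no zeros on some basic open neighbourhood $O$ of $a$. Choose $k$ such that $O$ places no restriction on the $k$th coordinate. Let $\iota\colon\Psi\to O$ send $u$ to the point obtained from $a$ by replacing $a_k$ with $u$.

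There is $A\in\mathcal A$ such that $k_A=k$ and $h_A(n)=g(\iota(n))$ for all $n\in\N$. For $n\in A$, the points $\iota(A)$ and $\iota(n)$ differ only in the $k$th coordinate, so
\[
\chi_{\iota(A)}(\iota(n))=\exp\bigl(i2^{-k}\theta_A(n)\bigr).
\]
Moreover, $\iota(n)\to\iota(A)$ as $n\to\infty$ in $A$. By continuity of the cross-section and \eqref{eq:conv}, the sequence \eqref{eq:diag} converges to $g(\iota(A))\ne0$. This contradicts the choice of $\theta_A$.
\end{proof}

\begin{remark}
Over a locally paracompact Tychonoff base, the total space of a Banach bundle is completely regular \cite[Proposition~A.1]{Lazar}. This too fails for $L$, as an averaging argument of the kind used by Gleason \cite{Gleason} shows. Suppose that $F\colon L\to[0,1]$ is continuous, equals $1$ at $(x,1)$ and vanishes outside $M(x,1;X,1/2)$. Integrating against Haar measure on the unit circle $\mathbb{T}$, put
\[
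g(y)=\int_{\mathbb{T}}F(y,\zeta)\,\zeta\,d\zeta\qquad(y\in X).
\]
Then $\operatorname{Re}g(x)>0$. If $y_j\to y$, then $F(y_j,\zeta\chi_y(y_j))\to F(y,\zeta)$ uniformly in $\zeta$, by \eqref{eq:conv} and the compactness of $\mathbb{T}$. A change of variable gives $g(y_j)\overline{\chi_y(y_j)}\to g(y)$. Thus $g$ defines a non-zero continuous cross-section of $L$, which is impossible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCN} J. Chaber, M. M. \v{C}oban and K. Nagami, \emph{On monotonic generalizations of Moore spaces, \v{C}ech complete spaces and $p$-spaces}, Fund. Math. 84 (1974), 107--119.

\bibitem{Corson} H. H. Corson, \emph{Normality in subsets of product spaces}, Amer. J. Math. 81 (1959), 785--796.

\bibitem{DG} M. J. Dupr\'e and R. M. Gillette, \emph{Banach Bundles, Banach Modules and Automorphisms of $C^*$-Algebras}, Res. Notes in Math. 92, Pitman, Boston, 1983.

\bibitem{Engelking} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

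\bibitem{EL} R. Engelking and D. Lutzer, \emph{Paracompactness in ordered spaces}, Fund. Math. 94 (1977), 49--58.

\bibitem{Fell69} J. M. G. Fell, \emph{An extension of Mackey's method to Banach $*$-algebraic bundles}, Mem. Amer. Math. Soc. 90 (1969).

\bibitem{Fell77} J. M. G. Fell, \emph{Induced Representations and Banach $*$-Algebraic Bundles}, with an appendix due to A. Douady and L. dal Soglio-H\'erault, Lecture Notes in Math. 582, Springer, Berlin, 1977.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of $*$-Algebras, Locally Compact Groups, and Banach $*$-Algebraic Bundles}, Vols. 1 and 2, Academic Press, Boston, 1988.

\bibitem{Gleason} A. M. Gleason, \emph{Spaces with a compact Lie group of transformations}, Proc. Amer. Math. Soc. 1 (1950), 35--43.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, Berlin, 1979.

\bibitem{Hofmann} K. H. Hofmann, \emph{Bundles and sheaves are equivalent in the category of Banach spaces}, in: $K$-Theory and Operator Algebras, Lecture Notes in Math. 575, Springer, Berlin, 1977, 53--69.

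\bibitem{Lazar} A. J. Lazar, \emph{A selection theorem for Banach bundles and applications}, J. Math. Anal. Appl. 462 (2018), 448--470; arXiv:1603.06198.

\bibitem{Michael} E. Michael, \emph{Continuous selections. I}, Ann. of Math. (2) 63 (1956), 361--382.

\bibitem{Mrowka} S. Mr\'owka, \emph{On completely regular spaces}, Fund. Math. 41 (1954), 105--106.

\bibitem{Stone} A. H. Stone, \emph{Paracompactness and product spaces}, Bull. Amer. Math. Soc. 54 (1948), 977--982.

\end{thebibliography}

\end{document}
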